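\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Link}{\operatorname{Link}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Restate}[2]{\medskip\par\noindent{\bf Theorem \ref{#1}.} {\it #2}\par\medskip}

\title{Divergence of Right-Angled Coxeter Groups \\ via Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Levcovitz's theorem that CFS graphs characterize quadratic divergence in right-angled Coxeter groups, and that no such group has divergence strictly between quadratic and cubic. The proof is self-contained and uses no disk diagrams, hyperplanes or thickness. The lower bounds come from one pigeonhole argument on the layers of the Cartier--Foata normal form. Applying it once gives the quadratic bound, and applying it twice gives the cubic bound. Further applications recover Levcovitz's lower bound in terms of the hypergraph index.
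\end{abstract}

\section{Introduction}

This article concerns the divergence of the right-angled Coxeter group $W_\Gamma$ defined by a finite graph $\Gamma$. Divergence measures the cost of a detour: how long a path between two points must be if it has to stay out of a large ball. It is linear when $\Gamma$ is a non-trivial join, since $W_\Gamma$ is then a product of two infinite groups. The next case was settled by Dani--Thomas \cite{DT} for triangle-free graphs and by Levcovitz \cite[Theorem 7.4]{Lev1} in general. Our purpose is to give an elementary proof of that result. We exclude complete graphs throughout, as their groups are finite.

\Restate{main_theorem}{Let $\Gamma$ be a graph which is not a non-trivial join. The divergence of $W_\Gamma$ is quadratic if $\Gamma$ is CFS, and is at least cubic otherwise.}

Here CFS means, roughly, that the vertices of $\Gamma$ are covered by a family of induced squares chained together along diagonals (Definition \ref{cfs_def}).

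The difficult part is the cubic lower bound. Dani--Thomas obtain it by counting cells in successive strips of a van Kampen diagram. We know of two proofs that allow triangles. The first \cite{Lev1} develops combed disk diagrams and a surgery procedure for them. It runs an induction on such diagrams to bound the length of paths between symbolically chain separated hyperplanes, and finishes with the Double Skewering Lemma of Caprace--Sageev. The second \cite{Lev3} determines the divergence of every right-angled Coxeter group, using fences of dual curves and further surgeries. The quadratic upper bound for arbitrary CFS graphs is deduced in \cite{BFHS} from the theory of thick spaces \cite{BD}.

We never fill a loop with a diagram. Instead, we write each group element as a stack of cliques of $\Gamma$ and watch the stack change along a path. An edge labeled $s$ changes only one layer, and $s$ commutes with everything above that layer. Now cut a path into $t$ pieces, and record for each piece the set of generators which it moves in the first $l$ layers. These $t$ sets increase with $l$, and in total they can increase only $|V(\Gamma)|\,t$ times. So among $O(t)$ layers there are two consecutive ones in which no piece moves a new generator. Reading those two layers at the ends of the pieces produces a chain of non-commuting pairs in $\Gamma$. This is Lemma \ref{chain_lemma}, and it replaces all of the diagram arguments.

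The lemma can be applied any number of times. One more paragraph therefore proves the lower bound on the divergence of $W_\Gamma$ which is the main step of \cite{Lev3}.

\Restate{higher_theorem}{If $\Gamma$ has hypergraph index $n$, where $1 \le n < \infty$, then the divergence of $W_\Gamma$ is at least $r^{n+1}$.}

Several ingredients are borrowed. The normal form is that of Cartier--Foata \cite{CF}; in the Davis complex it is the normal cube path of Niblo--Reeves \cite{NR}. The periodic geodesic we use, and the division of a detour into linearly many subpaths, come from \cite{DT}, who adapt an argument of \cite{ABDDY}. Our upper bound travels through a chain of flats, as in \cite{DT}. The idea that a short detour should yield a chain of non-commuting pairs is Levcovitz's \cite{Lev1,Lev3}. What is new, to our knowledge, is the way Lemma \ref{chain_lemma} finds the chain. We do not address the results of \cite{Lev1} on general cube complexes or on Coxeter groups which are not right-angled.

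Section \ref{section_background} fixes definitions, and Section \ref{section_normal_forms} sets up the normal form. Section \ref{section_paths} contains the pigeonhole argument. Both theorems are proved in Section \ref{section_divergence}.

\section{Background} \label{section_background}

\subsection{Right-Angled Coxeter Groups}

Let $\Gamma$ be a finite simplicial graph which is not complete. Write $S$ for its vertex set and $N = |S| \ge 2$. The associated right-angled Coxeter group is
\[ W_\Gamma = \langle\, S \mid s^2 = 1 \text{ for } s \in S, \ \ ss' = s's \text{ for adjacent } s, s' \in S \,\rangle. \]
We write $|g|$ for the word length of $g \in W_\Gamma$ and $d$ for the word metric. A \textit{path} is an edge path $\alpha$ in the Cayley graph, possibly constant, and $|\alpha|$ is its length. The edge between $g$ and $gs$ has \textit{label} $s$.

A \textit{clique} is a possibly empty set of pairwise adjacent vertices of $\Gamma$. \textbf{By a \textit{pair} we always mean a non-commuting pair, that is, a set of two distinct non-adjacent vertices of $\Gamma$.} For $A \subset S$, let $\Link(A)$ be the set of vertices adjacent to every vertex of $A$. It is disjoint from $A$, and $B \subset \Link(A)$ if and only if $A \subset \Link(B)$.

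The graph $\Gamma$ is a \textit{non-trivial join} if $S = A \cup B$, where $B \subset \Link(A)$ and neither $A$ nor $B$ is a clique. A \textit{cone vertex} is one adjacent to all other vertices. We write $S'$ for the set of vertices which are not cone vertices.

\begin{definition}[CFS] \label{cfs_def}
The graph $\square(\Gamma)$ has a vertex for each induced $4$--cycle, or \textit{square}, of $\Gamma$. Two squares are adjacent when they share a diagonal. We call $\Gamma$ \textit{CFS} if the vertices of the squares in some component of $\square(\Gamma)$ make up all of $S'$.
\end{definition}

As in \cite{BFS}, it is convenient to work with the diagonals themselves.

\begin{definition}[Diagonal graph]
The vertices of the graph $\Delta$ are the pairs of $\Gamma$. Pairs $P$ and $Q$ are adjacent when $P \subset \Link(Q)$. A component $\Omega$ of $\Delta$ \textit{dominates} a set $A \subset S$ if $A \subset \bigcup_{Q \in \Omega} \Link(Q)$.
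\end{definition}

The edges of $\Delta$ are the squares of $\Gamma$, so $\square(\Gamma)$ is the line graph of $\Delta$. Cone vertices lie in the link of every pair. Hence a component dominates $S'$ if and only if it dominates $S$.

\subsection{Divergence}

Fix $0 < \delta \le 1$ and $\lambda \ge 0$. For $a, b, o \in W_\Gamma$, consider the least length of a path from $a$ to $b$ outside the open ball of radius $\delta\, d(o,\{a,b\}) - \lambda$ about $o$. This length is infinite if there is no such path. The \textit{divergence} $\Div(r)$ is its supremum over all $a, b, o$ with $d(a,b) \le r$ (see \cite{DMS}). After translating, we may always take $o = 1$. Our proofs work for every choice of $\delta$ and $\lambda$.

For non-decreasing functions, $f_1 \preceq f_2$ means that $f_1(r) \le Cf_2(Cr+C)+Cr+C$ for some constant $C$. The divergence is \textit{at least} $r^n$ if $r^n \preceq \Div(r)$. It is \textit{quadratic} if $r^2 \preceq \Div(r) \preceq r^2$.

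\section{Normal Forms in Right-Angled Coxeter Groups} \label{section_normal_forms}

The contents of this section are standard. We include a proof, by van der Waerden's method of letting a group act on its normal forms.

\begin{definition}[Stack]
A \textit{stack} is a sequence $F = (F_1, F_2, \dots)$ of cliques, all but finitely many empty, such that for $j \ge 1$ each vertex of $F_{j+1}$ forms a pair with some vertex of $F_j$. The cliques $F_j$ are its \textit{layers}. The stack \textit{represents} the element $\big(\prod_{s \in F_1} s\big)\big(\prod_{s \in F_2} s\big) \cdots$ of $W_\Gamma$.
\end{definition}

For example, if $\{p,q\}$ and $\{p',q'\}$ are the diagonals of a square, then $pqpp'$ has layers $\{p,p'\}, \{q\}, \{p\}$. Multiplying on the right by $q'$ inserts $q'$ into the second layer.

We say that $s \in S$ \textit{lengthens} $g$ if $|gs| = |g|+1$.

\begin{lemma} \label{stack_lemma}
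Every $g \in W_\Gamma$ is represented by a unique stack $F(g)$. Moreover:
\begin{enumerate}
\item[(1)] The stacks $F(g)$ and $F(gs)$ differ only by the insertion or deletion of $s$ in one layer. All higher layers lie in $\Link(s)$.
\item[(2)] $|g| = \sum_j |F_j(g)|$.
\item[(3)] At least one member of each pair lengthens $g$.
\item[(4)] If $s$ and $s'$ are adjacent and $s$ lengthens $g$, then $s$ lengthens $gs'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a stack $F$ and $s \in S$, let $j$ be the largest index with $F_j \not\subset \Link(s)$. If there is none, put $j = 0$ and $F_0 = \emptyset$. Define $F \cdot s$ by the following rule:
\begin{center}
if $s \in F_j$, delete $s$ from $F_j$; otherwise, insert $s$ into $F_{j+1}$.
\end{center}
The result is a stack. Indeed, $F_{j+1} \subset \Link(s)$, so no vertex of $F_{j+1}$ forms a pair with $s$, and $F_{j+1} \cup \{s\}$ is a clique. In the second case $s$ forms a pair with a vertex of $F_j$, unless $j = 0$. Since $s$ commutes with the altered layer and all higher ones, $F \cdot s$ represents $gs$ whenever $F$ represents $g$.

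A second application of $s$ clearly undoes an insertion. It also undoes a deletion from $F_j$. For after the deletion all layers from the $j$th onward lie in $\Link(s)$, while if $j > 1$ the clique $F_{j-1}$ contains a vertex forming a pair with $s$, and so does not contain $s$. Next, if $s'$ is adjacent to $s$, then inserting or deleting $s'$ has no effect on what the rule does with $s$. The rule therefore respects the defining relations, and gives a right action of $W_\Gamma$ on stacks.

Let $F(g)$ be the image of the empty stack under $g$. It represents $g$. Conversely, if $F$ represents $g$, then applying the letters of $F$ to the empty stack, one layer after another, rebuilds $F$. Hence $F = F(g)$.

Statement (1) is now immediate. Each letter of a word changes $\sum_j |F_j|$ by one, and $F(g)$ itself spells a word for $g$, which gives (2). Thus $s$ lengthens $g$ exactly when the rule inserts it, and (4) follows from the second paragraph. Finally, let $\{p,q\}$ be a pair. If the rule deletes $p$ from $F_j(g)$, then $q$ occurs in $F(g)$ only below layer $j$. This cannot also hold with $p$ and $q$ exchanged, which proves (3).
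\end{proof}

\begin{definition}[Height and level]
The \textit{height} $h(g)$ is the number of non-empty layers of $F(g)$. These are the first $h(g)$ layers, and $h(g) \ge |g|/N$. The \textit{level} of an edge of the Cayley graph is the index of the layer it changes. For a path $\alpha$, let $h(\alpha)$ be the least height of a vertex of $\alpha$, and set
\[ S_k(\alpha) = \{\, s \in S \mid s \text{ labels an edge of $\alpha$ of level at most } k \,\}. \]
\end{definition}

\section{Paths Far from the Identity} \label{section_paths}

We show that a short path of large height has a very restricted set of labels at low levels. Throughout, $k \ge 0$ and $t \ge 1$ are integers.

\begin{lemma} \label{chain_lemma}
Let $\alpha = \alpha_1 \cdots \alpha_t$ be a concatenation of paths with $h(\alpha) \ge k + 3Nt$. Then there are an integer $l$ with $k \le l \le k+2Nt$ and pairs $P_0, \dots, P_t$ such that, writing $A_i = S_l(\alpha_i)$, the following hold for $1 \le i \le t$:
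\begin{enumerate}
\item[\textup{I.}] $P_i \subset A_i$ or $P_i \subset \Link(A_i)$.
\item[\textup{II.}] $P_{i-1} \subset A_i$ or $P_{i-1} = P_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integer $\sum_i |S_l(\alpha_i)|$ is non-decreasing in $l$ and lies between $0$ and $Nt$. So for one of the $Nt+1$ values $l = k, k+2, \dots, k+2Nt$, it is the same at $l$ and at $l+2$. For this $l$,
\[ A_i = S_l(\alpha_i) = S_{l+2}(\alpha_i) \quad \text{for every } i. \]
For a vertex $x$ of $\alpha$, put $M(x) = F_{l+1}(x) \cup F_{l+2}(x)$. This set contains a pair, because $h(x) \ge k+3Nt \ge l+2$.

Fix $i$. An edge of $\alpha_i$ which changes $M(x)$ has level at most $l+2$, so it inserts or deletes a member of $A_i$. Hence $B_i = M(x) \setminus A_i$ is the same for all vertices $x$ of $\alpha_i$. Each $s \in A_i$ labels an edge of $\alpha_i$ of level at most $l$. At an endpoint $x$ of that edge, Lemma \ref{stack_lemma}(1) gives $B_i \subset M(x) \subset \Link(s)$. Thus $B_i \subset \Link(A_i)$. It follows that, for $x$ on $\alpha_i$, every pair in $M(x)$ lies either in $A_i$ or in $B_i$.

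Let $\alpha_i$ run from $x_{i-1}$ to $x_i$. We choose pairs $P_i \subset M(x_i)$ in turn, starting with any $P_0$. If $P_{i-1} \subset B_i$, take $P_i = P_{i-1}$. Otherwise $P_{i-1} \subset A_i$, and we take any pair in $M(x_i)$. Then II holds by construction, and I holds by the previous paragraph.
\end{proof}

Note that $S_k(\alpha) \subset A_1 \cup \dots \cup A_t$, since $k \le l$. We now apply the lemma twice.

\begin{lemma} \label{short_path_lemma}
Let $\alpha$ be a path.
\begin{enumerate}
\item[(1)] If $|\alpha| \le t$ and $h(\alpha) \ge k+3Nt$, then $S_k(\alpha) \subset \Link(Q)$ for some pair $Q$.
\item[(2)] If $|\alpha| \le t^2$ and $h(\alpha) \ge k+6Nt$, then some component of $\Delta$ dominates $S_k(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cut $\alpha$ into $t$ paths of length at most $1$ and apply Lemma \ref{chain_lemma}. No $A_i$ is large enough to contain a pair. By II, all the $P_i$ equal a single pair $Q$. By I, every $A_i$ lies in $\Link(Q)$.

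(2) Cut $\alpha$ into $t$ paths of length at most $t$ and apply Lemma \ref{chain_lemma}. Since $h(\alpha_i) \ge l+3Nt$, part (1) gives a pair $Q_i$ with $A_i \subset \Link(Q_i)$. Whenever $P_i \subset \Link(A_i)$, we choose $Q_i = P_i$. Every pair in $A_i$ is adjacent to $Q_i$ in $\Delta$. So $P_i$ is equal or adjacent to $Q_i$ by I, and then the same is true of $P_{i-1}$ by II. Hence $P_0, Q_1, P_1, \dots, Q_t, P_t$ lie in one component of $\Delta$, and this component dominates every $A_i$.
\end{proof}

\section{Divergence Bounds} \label{section_divergence}

\textbf{In this section $\Gamma$ is not a non-trivial join.} The complement graph of $\Gamma$ is then connected on $S'$: each of its components there contains a pair, so a second component would make $\Gamma$ a non-trivial join. Following \cite{DT}, choose a closed walk in the complement graph which visits all of $S'$, and let $L$ be its length. This gives an $L$--periodic sequence $(s_j)_{j \in \mathbb{Z}}$ in which each $\{s_j, s_{j+1}\}$ is a pair and any $L$ consecutive terms include all of $S'$.

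The next lemma turns small divergence into a short path of the kind studied above.

\begin{lemma} \label{detour_lemma}
For each $c \ge 0$ there is a constant $C$ with the following property. For every integer $t \ge 1$ with $\Div(Ct) < \infty$, there is a path $\beta$ such that
\[ |\beta| \le \Div(Ct)/t, \qquad h(\beta) \ge Lt+ct, \qquad S' \subset S_{Lt}(\beta). \]
\end{lemma}

\begin{proof}
Take an even integer $C$ with $\delta C/2 \ge N(L+c)+\lambda$, and put $R = Ct/2 \ge Lt$. Let
\[ a = s_0 s_{-1} \cdots s_{1-R}, \qquad b = s_1 s_2 \cdots s_R. \]
Their non-empty layers are $F_j(a) = \{s_{1-j}\}$ and $F_j(b) = \{s_j\}$ for $1 \le j \le R$. So $|a| = |b| = R$ and $d(a,b) \le Ct$. Hence there is a path $\alpha$ from $a$ to $b$ with $|\alpha| \le \Div(Ct)$ whose vertices all have word length at least $\delta R - \lambda \ge N(L+c)t$. In particular $h(\alpha) \ge Lt+ct$.

We claim that $\alpha$ traverses edges $e_1, \dots, e_R$, in this order, where $e_j$ has label $s_j$ and level $j$. The edge $e_1$ exists because $s_1$ is in $F_1(b)$ but not in $F_1(a)$. Suppose $e_j$ has been found and $j < R$. Just after $e_j$, layer $j+1$ lies in $\Link(s_j)$, so it does not contain $s_{j+1}$. As $s_{j+1} \in F_{j+1}(b)$, a later edge $e_{j+1}$ inserts it. This proves the claim.

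For $1 \le i \le t$, let $\beta_i$ be the subpath of $\alpha$ with first edge $e_{(i-1)L+1}$ and last edge $e_{iL}$. Then $S' \subset S_{Lt}(\beta_i)$ for each $i$, and $\sum_i |\beta_i| \le |\alpha|$. Let $\beta$ be the shortest $\beta_i$.
\end{proof}

\subsection{Quadratic and Cubic Divergence}

\begin{theorem}[Levcovitz \cite{Lev1}] \label{main_theorem}
Let $\Gamma$ be a graph which is not a non-trivial join. The divergence of $W_\Gamma$ is quadratic if $\Gamma$ is CFS, and is at least cubic otherwise.
\end{theorem}

We need two more lemmas. The first restates the CFS condition, and is close to an argument in \cite[Section 7.2]{Lev1}. The second is the upper bound.

\begin{lemma} \label{cfs_lemma}
The graph $\Gamma$ is CFS if and only if some component of $\Delta$ dominates $S$.
\end{lemma}

\begin{proof}
Each vertex of a square lies in the link of the diagonal not containing it. So if $\Gamma$ is CFS, some component of $\Delta$ dominates $S'$, and hence $S$.

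Conversely, suppose $\Omega$ dominates $S$. A pair is disjoint from its own link, so $\Omega$ is not a single vertex. Its edges therefore form a component of $\square(\Gamma)$, whose squares cover the set $U = \bigcup_{P \in \Omega} P \subset S'$.

Let $s \in S \setminus U$, and choose $P \in \Omega$ with $s \in \Link(P)$. If $Q$ is adjacent to $P$, then $s \in \Link(Q)$ too. Otherwise $\{s,q\}$ would be a pair in $\Link(P)$ for some $q \in Q$, and this would put $s$ in $U$. As $\Omega$ is connected, we get $S \setminus U \subset \Link(U)$. Since $U$ is not a clique and $\Gamma$ is not a non-trivial join, $S \setminus U$ is a clique. It thus consists of cone vertices, and $U = S'$.
\end{proof}

\begin{lemma} \label{upper_lemma}
If $\Gamma$ is CFS, then $\Div(r) \preceq r^2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of $\Delta$ dominating $S$, and let $D \ge 2$ be its number of vertices. Fix an integer $r \ge 1$. Consider alternating words $u = pqp\cdots$ of length $r$ whose \textit{type} $\{p,q\}$ lies in $\Omega$. Call $u$ \textit{outward at} $x \in W_\Gamma$ if $|xu| = |x|+r$, and in that case call $xu$ a \textit{tip} of $x$.

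Outward words of every type exist at every $x$. Indeed, by Lemma \ref{stack_lemma}(3) we may suppose that $p$ lengthens $x$. Then $p$ does not lengthen $xp$, so $q$ does, and so on. By Lemma \ref{stack_lemma}(4), if $u$ has type $P$ and is outward at $x$, then it is outward at $xs$ for every $s \in \Link(P)$. This has two consequences.

First, let $u$ and $v$ be outward at $x$, with adjacent types. Then $v$ is outward at $xu$, and $u$ is outward at $xv$. So $xu$ is joined to $xv$ through $xuv = xvu$ by a path of length $2r$ on which word length is at least $|x|+r$. Any two vertices of $\Omega$, distinct or not, are joined by a walk of length between $1$ and $D$. Hence any two tips of $x$ are joined by a path of length at most $2Dr$ on which word length is at least $|x|+r$.

Second, each $s \in S$ lies in $\Link(P)$ for some $P \in \Omega$. If $u$ has type $P$ and is outward at $x$, then the tip $xu$ of $x$ is adjacent to the tip $xsu = xus$ of $xs$.

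Now let $a = x_0, x_1, \dots, x_m = b$ be a path with $m \le r$. Go from $a$ to one of its tips along an outward word. Pass through tips of $x_0, \dots, x_m$ using the two moves above, and come back to $b$ along an outward word read in reverse. This path has length at most $3r + 2Dr(r+1)$. Since $|x_i|+r \ge |a|$ for all $i$, its vertices have word length at least $\min(|a|,|b|)$. It therefore avoids the required ball about $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_theorem}]
Take $C$ from Lemma \ref{detour_lemma} with $c = 6N$, and let $t \ge 1$ be an integer. We apply Lemma \ref{short_path_lemma} to the path $\beta$ of Lemma \ref{detour_lemma}, with $k = Lt$.

If $\Div(Ct) \le t^2$, then $|\beta| \le t$, so $S' \subset \Link(Q)$ for some pair $Q$. This is impossible, because $Q \subset S'$. Thus $\Div(Ct) > t^2$ for all $t$. Together with Lemma \ref{upper_lemma}, this shows that the divergence is quadratic when $\Gamma$ is CFS.

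If $\Div(Ct) \le t^3$, then $|\beta| \le t^2$, so some component of $\Delta$ dominates $S'$, and hence $S$. By Lemma \ref{cfs_lemma}, $\Gamma$ is CFS. Thus when $\Gamma$ is not CFS, $\Div(Ct) > t^3$ for all $t$.
\end{proof}

\subsection{Lower Bounds of Higher Degree}

This subsection is not needed for Theorem \ref{main_theorem}. We recall the hypergraph index, introduced in \cite{Lev2}, in the form given in \cite{Lev3}.

\begin{definition}[Hypergraph index]
A subset of $S$ is \textit{wide} if it induces a non-trivial join. It is a \textit{strip} if it is the union of a pair $P$ and a clique in $\Link(P)$. Let $\Lambda_0$ consist of the maximal wide sets and the maximal strips. Given $\Lambda_j$, take the equivalence relation on it generated by declaring two members equivalent when their intersection contains a pair. Let $\Lambda_{j+1}$ consist of the unions of the equivalence classes. The \textit{hypergraph index} of $\Gamma$ is the least $n$ with $S \in \Lambda_n$. It is infinite if there is no such $n$, or if there is no wide set.
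\end{definition}

For any pair $P$, the set $P \cup \Link(P)$ is wide or a strip, so it lies in a member of each $\Lambda_j$. By maximality, every member of $\Lambda_0$, and hence of each $\Lambda_j$, contains all cone vertices. Non-trivial joins have index $0$, so the standing assumption of this section holds in the following theorem.

\begin{theorem}[Levcovitz \cite{Lev3}] \label{higher_theorem}
If $\Gamma$ has hypergraph index $n$, where $1 \le n < \infty$, then the divergence of $W_\Gamma$ is at least $r^{n+1}$.
\end{theorem}

\begin{proof}
We show by induction on $j$, for all $k$, that if $|\alpha| \le t^{j+1}$ and $h(\alpha) \ge k+3(j+1)Nt$, then $S_k(\alpha)$ lies in a member of $\Lambda_j$. For $j = 0$ this follows from Lemma \ref{short_path_lemma}(1). For $j \ge 1$, cut $\alpha$ into $t$ paths of length at most $t^j$ and apply Lemma \ref{chain_lemma}. As $h(\alpha_i) \ge l+3jNt$, each $A_i$ lies in a member of $\Lambda_{j-1}$. By I, the set $A_i \cup P_i$ either equals $A_i$ or lies in $P_i \cup \Link(P_i)$. In both cases it lies in some $E_i \in \Lambda_{j-1}$. By II, $E_i$ also contains $P_{i-1}$. Consecutive sets $E_i$ thus share a pair, so their union lies in a member of $\Lambda_j$. This completes the induction.

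Now take $C$ from Lemma \ref{detour_lemma} with $c = 3nN$. If $\Div(Ct) \le t^{n+1}$ for some $t$, then $|\beta| \le t^n$, so a member of $\Lambda_{n-1}$ contains $S'$. That member is $S$, contradicting the minimality of $n$.
\end{proof}

\begin{thebibliography}{ABDDY}

\bibitem[ABDDY]{ABDDY} A. Abrams, N. Brady, P. Dani, M. Duchin and R. Young, \textit{Pushing fillings in right-angled Artin groups}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 663--688.

\bibitem[BD]{BD} J. Behrstock and C. Dru\c{t}u, \textit{Divergence, thick groups, and short conjugators}, Illinois J. Math. \textbf{58} (2014), 939--980.

\bibitem[BFHS]{BFHS} J. Behrstock, V. Falgas-Ravry, M. F. Hagen and T. Susse, \textit{Global structural properties of random graphs}, Int. Math. Res. Not. IMRN (2018), arXiv:1505.01913.

\bibitem[BFS]{BFS} J. Behrstock, V. Falgas-Ravry and T. Susse, \textit{Square percolation and the threshold for quadratic divergence in random right-angled Coxeter groups}, Random Structures Algorithms \textbf{60} (2022), arXiv:2009.14442.

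\bibitem[CF]{CF} P. Cartier and D. Foata, \textit{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Mathematics 85, Springer, 1969.

\bibitem[DT]{DT} P. Dani and A. Thomas, \textit{Divergence in right-angled Coxeter groups}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3549--3577.

\bibitem[DMS]{DMS} C. Dru\c{t}u, S. Mozes and M. Sapir, \textit{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2451--2505.

\bibitem[Lev18]{Lev1} I. Levcovitz, \textit{Divergence of CAT(0) cube complexes and Coxeter groups}, Algebr. Geom. Topol. \textbf{18} (2018), 1633--1673, arXiv:1611.04378.

\bibitem[Lev19]{Lev2} I. Levcovitz, \textit{A quasi-isometry invariant and thickness bounds for right-angled Coxeter groups}, Groups Geom. Dyn. \textbf{13} (2019), arXiv:1705.06416.

\bibitem[Lev22]{Lev3} I. Levcovitz, \textit{Characterizing divergence and thickness in right-angled Coxeter groups}, J. Topol. \textbf{15} (2022), arXiv:2007.13796.

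\bibitem[NR]{NR} G. A. Niblo and L. D. Reeves, \textit{The geometry of cube complexes and the complexity of their fundamental groups}, Topology \textbf{37} (1998), 621--633.

\end{thebibliography}

\end{document}
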